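\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\liet}{\mathfrak{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the isotropy action defined by two commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

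\begin{abstract}
Hagh Shenas Noshari proved that compact $\ZZ_2\times\ZZ_k$-symmetric spaces are formal and that
their isotropy action is equivariantly formal. We give a short, uniform proof, which works for any
two commuting automorphisms of a compact connected Lie group.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact connected Lie group $K$ act on a space $X$. Following Goresky, Kottwitz, and
MacPherson \cite{GKM}, one calls the action \emph{equivariantly formal} if $H^*_K(X)$ is free over
$H^*(BK)$ or, equivalently, if every cohomology class of $X$ extends to an equivariant class.

A much studied example is the \emph{isotropy action} of a subgroup $K\subseteq G$ on $G/K$ by left
translation. Suppose that $K$ is the identity component of the fixed point set of an Abelian group
$\Gamma$ of automorphisms of $G$, so that $G/K$ is a $\Gamma$-symmetric space \cite{Lutz}. Then
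equivariant formality is known for $\Gamma=\ZZ_2$ \cite{Goertsches}, for cyclic $\Gamma$ \cite{GN},
for $\Gamma=\ZZ_2\times\ZZ_2$ \cite{AK,thesis}, and for $\Gamma=\ZZ_2\times\ZZ_k$ \cite{Noshari}. In
this note we obtain all of these results from one argument.

\begin{theorem}\label{thm-main}
Let $\sigma$ and $\tau$ be commuting automorphisms of a compact connected Lie group $G$, and let
$K=(G^\sigma\cap G^\tau)_0$. Then the isotropy action of $K$ on $G/K$ is equivariantly formal, and
$G/K$ is formal in the sense of rational homotopy theory.
\end{theorem}

The main theorem of \cite{Noshari} is the case $\sigma^2=\tau^k=\id$. Its proof there uses the
classification of involutions and of certain sets of strongly orthogonal roots, distinguishes cases
according to which automorphisms are inner, and relies on the theorems for cyclic groups and for
$\ZZ_2\times\ZZ_2$. We need none of this. The only fact we take from the classification of simple
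Lie algebras is that their outer automorphism groups embed into the symmetric group $S_3$.

Write $P_\lieg$ for the algebra of invariant polynomials on $\lieg$. By a standard argument
(proposition~\ref{prop-criterion}), theorem~\ref{thm-main} is a consequence of

\begin{theorem}\label{thm-invariants}
Let $\sigma$ and $\tau$ be commuting automorphisms of a compact Lie algebra $\lieg$, and let
$\liek=\lieg^\sigma\cap\lieg^\tau$. Then the restrictions to $\liek$ of the elements of $P_\lieg$
form a polynomial algebra.
\end{theorem}

The proof has three steps. In section~\ref{sec-reduction} we arrange that $\lieg$ is simple and
$\tau$ is inner. In section~\ref{sec-normal-form} we describe a maximal Abelian subalgebra $\lies$
of $\liek$ as the fixed space of the linear part of a symmetry of an alcove. If $\lies$ contained a
regular vector for the relevant Weyl group $W$, an argument of Springer would now finish the proof.
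In general it does not, and section~\ref{sec-alcove} gets around this as follows. The symmetry moves
the origin through minuscule vertices of the alcove. By Bott's Morse theory, the cohomology of the
adjoint orbit of such a vertex comes from the loop space, and the loop defined by the vertex has
finite order in the fundamental group of the centralizer of $\lies$. This lets us replace $W$ by
the stabilizer of these vertices without changing the restricted invariants, and for the stabilizer
$\lies$ does contain a regular vector. Section~\ref{sec-three}, which is not needed for the proof,
shows that theorem~\ref{thm-main} fails for three automorphisms.

The individual tools are known. Criteria for equivariant formality in terms of invariants go back to
Shiga and Takahashi; see \cite{CF}, and also \cite{AK}. Reductions to simple groups occur in
\cite{GN,Noshari}. Alcoves are the classical means of describing one automorphism \cite{Reeder},
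and their symmetries were used for almost commuting pairs by Schweigert \cite{Schweigert} and by
Borel, Friedman, and Morgan \cite{BFM}. The map from an adjoint orbit to the loop space is Bott's
\cite{Bott58}. The restriction of Weyl group invariants to fixed spaces was analyzed type by type,
in part by computer, by Richardson, Broer, and Douglass and R\"ohrle; see \cite{DR}. Our
contribution is the uniform argument of section~\ref{sec-alcove}.

\section{Preliminaries}\label{sec-preliminaries}

We collect the classical results that will be used. Cohomology has real coefficients, and Lie
algebras are real. Roots are normalized so that $\ad x$ has the eigenvalues $2\pi\I\alpha(x)$. If
$A$ is a graded algebra of polynomial functions, then $A_+$ is its part of positive degree and
$A|_E$ is its image under restriction to a subspace $E$. We call $A$ \emph{polynomial} if it is
freely generated by homogeneous elements. By Chevalley's theorems, $P_\lieg$ is polynomial and
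restricts isomorphically onto the Weyl group invariants on a maximal Abelian subalgebra. In
particular, $P_\lieg|_\liek\cong P_\lieg|_\lies$ if $\lies$ is maximal Abelian in $\liek$.

\subsection{Automorphisms and reflection groups}

\begin{proposition}[{\cite{BM}; for finite order, \cite[lemma X.5.3]{Helgason}}]\label{prop-centralizer}
Let $\theta$ be an automorphism of a compact Lie algebra $\lieh$ which preserves an invariant inner
product. The centralizer in $\lieh$ of a maximal Abelian subalgebra of $\lieh^\theta$ is maximal
Abelian in $\lieh$.
\end{proposition}

\begin{proposition}[{\cite[V.3.10 and VI.2.5]{Bourbaki}}]\label{prop-walls}
Consider a locally finite set of affine hyperplanes in a Euclidean space $V$ which is invariant
under the reflection in each of its members. Suppose that it consists of finitely many parallel
classes, that each class is infinite, and that the normal vectors span $V$. Let $C$ be a component
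of the complement. Then there are a point $o\in\overline C$ and a reduced root system $\Phi$
spanning $V^*$ such that the hyperplanes are the sets $\{x:\alpha(x-o)=m\}$ with $\alpha\in\Phi$
and $m\in\ZZ$.
\end{proposition}

A vector is \emph{regular} for a finite reflection group if it lies on no reflecting hyperplane.
The next lemma belongs to Springer's theory of regular elements \cite{Springer}; we include its
proof.

\begin{lemma}\label{lem-springer}
Let $W\subseteq O(V)$ be a finite reflection group, and let $\theta\in O(V)$ normalize $W$. Suppose
that $E=V^\theta$ contains a regular vector $v$. Then $\RR[V]^W|_E$ is polynomial. It equals
$\RR[E]^N$, where $N$ is the group of transformations of $E$ induced by the stabilizer of $E$ in $W$.
\end{lemma}

\begin{proof}
Put $A=\RR[V]^W$ and choose a graded $\theta$-invariant complement $Q$ of $A_+^2$ in $A_+$. Then $Q$
generates $A$, and the second summand of $Q=Q^\theta\oplus(1-\theta)Q$ vanishes on $E$. The Jacobian
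of a system of basic invariants is nonzero at $v$ \cite[section 3.13]{Humphreys}, so
$f\mapsto df_v$ is a $\theta$-equivariant isomorphism $Q\to V^*$. It identifies $Q^\theta$ with
$(V^*)^\theta\cong E^*$. Hence a homogeneous basis of $Q^\theta$ restricts to algebraically
independent generators of $A|_E$.

The inclusion $A|_E\subseteq\RR[E]^N$ thus corresponds to a finite morphism
$E_\CC/N\to\CC^{\dim E}$. If $e\in E_\CC$ lies in no $uE_\CC$ with $u\in W$ and $uE\neq E$, then
$We\cap E_\CC=Ne$. Since $A$ separates $W$-orbits, the morphism is generically injective, hence
birational. Its target is normal, so it is an isomorphism.
\end{proof}

\subsection{Equivariant cohomology}
Let $K\subseteq G$ be compact connected Lie groups and $f_1,\dots,f_r$ any free homogeneous
generators of $P_\lieg$. The space $G/K$ has the Cartan model \cite{GHV}
\[
P_\liek\otimes\Lambda(y_1,\dots,y_r),\qquad dy_i=f_i|_\liek,\qquad dP_\liek=0 .
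\]
The inclusion of $P_\liek=H^*(BK)$ induces the characteristic map $\chi\colon P_\liek\to H^*(G/K)$,
whence
\begin{equation}\label{eq-kernel}
\ker\chi=P_\liek\cdot(P_\lieg|_\liek)_+ .
\end{equation}
The Borel construction of the isotropy action has the model
$P_\liek\otimes P_\liek\otimes\Lambda(y_1,\dots,y_r)$ with
$dy_i=1\otimes f_i|_\liek-f_i|_\liek\otimes1$, and the inclusion of the fiber $G/K$ is modeled by
the augmentation of the first factor \cite[section 3.1]{CF}.

\begin{proposition}\label{prop-criterion}
If $P_\lieg|_\liek$ is polynomial, then $G/K$ is formal and the isotropy action is equivariantly
formal.
\end{proposition}

\begin{proof}
Lift free generators of $P_\lieg|_\liek$ to homogeneous elements $f_1,\dots,f_m\in P_\lieg$. They are
independent modulo decomposables, so they extend to free generators $f_1,\dots,f_r$. After
subtracting polynomials in $f_1,\dots,f_m$, we may assume that $f_j|_\liek=0$ for $j>m$. Since
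$P_\liek$ is a finite $P_\lieg$-module, $f_1|_\liek,\dots,f_m|_\liek$ is a system of parameters of
$P_\liek$, hence a regular sequence. Therefore the Cartan model maps quasi-isomorphically onto
\[
P_\liek/(f_1|_\liek,\dots,f_m|_\liek)\otimes\Lambda(y_{m+1},\dots,y_r)
\]
with zero differential. This proves formality over $\RR$, and thus over $\mathbb Q$
\cite[corollary 6.9]{HS}. It also shows that $H^*(G/K)$ is generated by $P_\liek$ and
$y_{m+1},\dots,y_r$, all of which lift to cocycles in the model of the Borel construction.
\end{proof}

\subsection{Loop spaces}
Let $U$ be a compact connected semisimple Lie group with maximal torus $T$, and let $\Omega U$ be its
space of based loops. For $x\in\liet$ let $L_x\subseteq U$ be the centralizer of $x$. If
$\exp x=e$, we have the loop $\gamma_x(t)=\exp(tx)$, $0\le t\le1$, and the embedding
\[
\iota_x\colon U/L_x\to\Omega U,\qquad uL_x\mapsto u\gamma_xu^{-1}.
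\]
The energy on $\Omega U$ is a Morse--Bott function. Its critical manifolds are the images of the maps
$\iota_x$, and their indices are the even numbers $\sum_{\alpha(x)>0}2(\alpha(x)-1)$, the sum being
taken over roots \cite{Bott56,Bott59}; see also \cite[chapter 8]{PS}.

\begin{proposition}[Bott]\label{prop-bott}
If $\exp\lambda=e$ and $|\alpha(\lambda)|\le1$ for all roots $\alpha$, then
$\iota_\lambda^*\colon H^*(\Omega U)\to H^*(U/L_\lambda)$ is surjective.
\end{proposition}

\begin{proof}
The critical manifold $U/L_\lambda$ has index zero, so it is a component of the sublevel set $X$ at
its own energy. All critical manifolds are flag manifolds, hence simply connected with cohomology
in even degrees only. As all indices are even, $H^{\mathrm{odd}}(\Omega U,X)=0$. So
$H^{\mathrm{even}}(\Omega U)$ maps onto $H^{\mathrm{even}}(X)$, and thus onto $H^*(U/L_\lambda)$.
\end{proof}

\section{Passing to simple Lie algebras}\label{sec-reduction}

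We regard the pair $\sigma,\tau$ as an action of $\Gamma=\ZZ^2$ on $\lieg$. The subalgebra
$\liek=\lieg^\Gamma$ does not depend on the choice of a basis of $\Gamma$.

\begin{proposition}\label{prop-reduction}
It suffices to prove theorem~\ref{thm-invariants} when $\lieg$ is simple and $\tau$ is inner.
\end{proposition}

\begin{proof}
If $\lieg$ is a direct sum of $\Gamma$-invariant ideals, then $P_\lieg|_\liek$ is the tensor product
of the corresponding algebras for the summands. The center contributes the algebra of all
polynomials on its fixed subspace. So we may assume that $\lieg$ is semisimple and that $\Gamma$
permutes its simple ideals transitively.

Let $\lieh$ be one of these ideals, $\Gamma'$ its stabilizer, and $\pi\colon\lieg\to\lieh$ the
projection. Then $\Gamma'\cong\ZZ^2$, because it has finite index, and $\pi$ maps $\liek$
isomorphically onto $\lieh^{\Gamma'}$. The algebra $P_\lieg$ is generated by the functions
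$f\circ\pi\circ\gamma$ with $f\in P_\lieh$ and $\gamma\in\Gamma$, and on $\liek$ such a function
agrees with $f\circ\pi$. Thus $P_\lieg|_\liek\cong P_\lieh|_{\lieh^{\Gamma'}}$, and we may assume
that $\lieg$ is simple.

Now the image of $\Gamma$ in $\Out(\lieg)\subseteq S_3$ is Abelian, hence cyclic. So
$\Gamma\to\Out(\lieg)$ factors through a homomorphism $\ZZ^2\to\ZZ$. Its kernel contains a primitive
vector, which we take as the second member $\tau$ of a new basis of $\Gamma$.
\end{proof}

\section{A normal form}\label{sec-normal-form}

The aim of this section is to express the algebra $P_\lieg|_\lies$ in terms of a root system. Let
$\Phi$ be a reduced root system spanning the dual of a Euclidean space $V$, with Weyl group $W$ and
positive roots $\Phi^+$. Its \emph{walls} are the hyperplanes $\alpha=m$ with $\alpha\in\Phi$ and
$m\in\ZZ$, and its fundamental alcove is
\[
C=\{x\in V: 0<\alpha(x)<1\text{ for all }\alpha\in\Phi^+\}.
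\]

\begin{definition}
An \emph{alcove symmetry} with linear part $w\in W$ is a map $\omega(x)=c+w(x-c)$, with $c\in C$,
which permutes the walls. Such a map preserves $C$.
\end{definition}

\begin{theorem}\label{thm-normal-form}
Let $\lieg$ be simple and $\tau$ inner. Let $\lies$ be maximal Abelian in $\liek$, and let $V$ be
the centralizer of $\lies$ in $\lieg^\sigma$. Then there are a reduced root system spanning $V^*$,
with Weyl group $W$, and an alcove symmetry with linear part $w\in W$, such that
\[
P_\lieg|_V=\RR[V]^W\qquad\text{and}\qquad\lies=V^w.
\]
\end{theorem}

\begin{proof}
We use the negative of the Killing form as inner product. By proposition~\ref{prop-centralizer}, $V$
is maximal Abelian in $\lieg^\sigma$, and its centralizer $\liet$ in $\lieg$ is maximal Abelian in
$\lieg$. Thus $\sigma$ preserves $\liet$ with $\liet^\sigma=V$, and $\tau$ preserves $V$ with
$V^\tau=\lies$.

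\emph{The walls.} For $x\in V$ put $\sigma_x=\sigma\circ e^{\ad x}$. These isometries commute, so
the complexification of $\liet^\perp$ is a sum of joint eigenspaces $\liem_j$, on which $\sigma_x$
acts by $e^{2\pi\I(\beta_j(x)+c_j)}$. Here $c_j\in\RR$, and the $\beta_j$ are the restrictions to $V$
of the roots of $\lieg$. They are nonzero, since $\liet$ is the centralizer of $V$, and they span
$V^*$. Call the hyperplanes $\beta_j+c_j=m$, $m\in\ZZ$, walls. We have
\[
(\lieg^{\sigma_x})_\CC=V_\CC\oplus\bigoplus_{\beta_j(x)+c_j\in\ZZ}\liem_j .
\]
So $V$ is maximal Abelian in $\lieg^{\sigma_x}$, the roots of $\lieg^{\sigma_x}$ are the $\beta_j$
occurring in this sum, and the union of the walls is $\{x:\lieg^{\sigma_x}\neq V\}$.

If an automorphism $\varphi$ of $\lieg$ preserves $V$ and commutes with $\sigma_x$, then
$\varphi\sigma_{x+y}\varphi^{-1}=\sigma_{x+\varphi(y)}$ for $y\in V$. Hence the map
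$x+y\mapsto x+\varphi(y)$ permutes the walls. If $x$ lies on a wall $\beta_j+c_j=m$, we can take for
$\varphi$ an element of $\exp(\ad\lieg^{\sigma_x})$ which induces the reflection in the root
$\beta_j$. This shows that the reflection in any wall permutes the walls. Taking $x=0$ and
$\varphi=\tau$, we see that $w=\tau|_V$ permutes them too.

No root of $\lieg^\sigma$ vanishes on $\lies$, because $V$ is the centralizer of $\lies$ in
$\lieg^\sigma$. So no wall contains $\lies$, and some point $z\in\lies$ lies on no wall. Apply
proposition~\ref{prop-walls} to the component containing $z$ to obtain $o$ and $\Phi$, and call a
root positive if it is positive on $c=z-o$. Then $c$ lies in the fundamental alcove of $\Phi$, and
the map $\omega(x)=w(x+o)-o=c+w(x-c)$ permutes the walls of $\Phi$. It remains to show that
$w\in W$ and $P_\lieg|_V=\RR[V]^W$.

\emph{The Weyl group.} Let $N$ be the group of transformations of $V$ induced by inner automorphisms
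of $\lieg$ which preserve $V$. These preserve $\liet$, so lemma~\ref{lem-springer}, applied to the
Weyl group of $\lieg$ and $\sigma|_\liet$, gives $P_\lieg|_V=\RR[V]^N$. Moreover $w\in N$, because
$\tau$ is inner. We conclude by showing that $N=W$. The group $W$ is generated by the reflections in
the hyperplanes $\ker\beta_j$, so $W\subseteq N$ by the above. Both groups permute the components of
$V\setminus\bigcup_j\ker\beta_j$, and $W$ does so transitively. But $N$ acts freely on them, since
each component lies in a Weyl chamber of $\liet$. Hence $N=W$.
\end{proof}

\section{Invariants on the fixed space of an alcove symmetry}\label{sec-alcove}

We keep the notation $V$, $\Phi$, $W$, $C$ of the previous section, but $\Phi$ may now be any reduced
root system spanning $V^*$.

\begin{theorem}\label{thm-alcove}
If $w\in W$ is the linear part of an alcove symmetry and $\lies=V^w$, then $\RR[V]^W|_\lies$ is
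polynomial.
\end{theorem}

Let $U$ be the compact connected Lie group with trivial center and root system $\Phi$, and identify
$V$ with the Lie algebra of a maximal torus $T\subseteq U$. Thus $\exp x=e$ if and only if all roots
are integral on $x$. Let $d$ be the order of $w$ and $S=(T^w)_0$ the torus with Lie algebra $\lies$.
We call $x\in V$ \emph{null} if the projection $p_x\colon U/S\to U/L_x$ induces the zero map on
cohomology in positive degrees.

\begin{lemma}\label{lem-minuscule}
Suppose that $\alpha(\lambda)\in\{0,1\}$ for all $\alpha\in\Phi^+$ and that
$\sum_{i=1}^dw^i\lambda=0$. Then $\lambda$ is null.
\end{lemma}

\begin{proof}
The centralizer $Z$ of the torus $S$ is connected. It contains $T$ and a representative $n$ of $w$.
So the loops $\gamma_{w^i\lambda}=n^i\gamma_\lambda n^{-i}$, $1\le i\le d$, all define the same
element of $\pi_1(Z)$. Their pointwise product is constant, hence the pointwise power
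$\gamma_\lambda^d$ is trivial in $\pi_1(Z)$.

Every based loop $\gamma$ in $Z$ defines a map
\[
F_\gamma\colon U/S\to\Omega U,\qquad uS\mapsto u\gamma u^{-1},
\]
which depends continuously on $\gamma$. If $q\colon\Omega U\to\Omega U$ denotes the pointwise $d$-th
power, it follows that $q\circ F_{\gamma_\lambda}=F_{\gamma_\lambda^d}$ is null-homotopic. The
$d$-th power map of $U$ is multiplication by $d$ on homotopy groups, and the components of
$\Omega U$ are simply connected. So $q$ maps each component to a component by a rational homotopy
equivalence. Therefore $F_{\gamma_\lambda}^*$ vanishes in positive degrees. But
$F_{\gamma_\lambda}=\iota_\lambda\circ p_\lambda$, and $\iota_\lambda^*$ is surjective by
proposition~\ref{prop-bott}.
\end{proof}

\begin{lemma}\label{lem-sum}
If $x$ and $y$ are dominant and null, then so is $x+y$.
\end{lemma}

\begin{proof}
By dominance, $L_{x+y}=L_x\cap L_y$. The projection $U/L_{x+y}\to U/L_y$ embeds the fiber
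$L_x/L_{x+y}$ of the bundle $U/L_{x+y}\to U/L_x$ as the $L_x$-orbit of the base point. Let
$B\subseteq U_\CC$ be the Borel subgroup given by $\Phi^+$, and identify $U/L_y$ with $U_\CC/L_yB$.
Since $L_xB$ is a group, this orbit is $B$-invariant, so it is a closed union of Bruhat cells.
Hence $H^*(U/L_y)$ restricts onto the cohomology of the fiber. By the Leray--Hirsch theorem, the
algebra $H^*(U/L_{x+y})$ is generated by the images of $H^*(U/L_x)$ and $H^*(U/L_y)$, and the claim
follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-alcove}]
Let $\omega(x)=c+w(x-c)$ be the alcove symmetry, and put
\[
\lambda_j=\omega^j(0)=c-w^jc,\qquad \mu=\lambda_1+\dots+\lambda_d .
\]
The origin lies in $\overline C$ and on a wall of every parallel class, so the same is true of each
$\lambda_j$. This means that $\alpha(\lambda_j)\in\{0,1\}$ for all $\alpha\in\Phi^+$. Clearly
$\sum_{i=1}^dw^i\lambda_j=0$. By lemmas~\ref{lem-minuscule} and~\ref{lem-sum}, $\mu$ is null.

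The Weyl group $W'$ of $L_\mu$ is generated by the reflections in the roots which vanish on $\mu$.
As the $\lambda_j$ are dominant, these are the roots vanishing on the span of the $\lambda_j$. This
span is $w$-invariant, because $w\lambda_j=\lambda_{j+1}-\lambda_1$, so $w$ normalizes $W'$.
Furthermore, the vector
\[
v=\sum_{j=1}^dw^jc=d\cdot c-\mu
\]
lies in $\lies$ and is regular for $W'$: if $\alpha(\mu)=0$, then $\alpha(v)=d\cdot\alpha(c)\ne0$. By
lemma~\ref{lem-springer}, the algebra $R'=\RR[V]^{W'}|_\lies$ is polynomial and equals
$\RR[\lies]^{N'}$ for a finite group $N'$.

We claim that its subalgebra $R=\RR[V]^W|_\lies$ is all of $R'$. Let $f\in\RR[V]^{W'}=H^*(BL_\mu)$ be
homogeneous of positive degree. Since characteristic maps are natural and $\mu$ is null, we have
$\chi(f|_\lies)=p_\mu^*\chi(f)=0$ in $H^*(U/S)$. By \eqref{eq-kernel}, applied to $S\subseteq U$, this
gives $R'_+\subseteq\RR[\lies]\cdot R_+$. Averaging over $N'$, we obtain $R'_+\subseteq R'\cdot R_+$,
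and induction on the degree yields $R'=R$.
\end{proof}

\begin{proof}[Proof of theorems~\ref{thm-invariants} and~\ref{thm-main}]
By proposition~\ref{prop-reduction} we may assume, for theorem~\ref{thm-invariants}, that $\lieg$ is
simple and $\tau$ is inner. Then $P_\lieg|_\liek\cong P_\lieg|_\lies=\RR[V]^W|_{V^w}$ by
theorem~\ref{thm-normal-form}, and this algebra is polynomial by theorem~\ref{thm-alcove}.
Theorem~\ref{thm-main} follows by proposition~\ref{prop-criterion}.
\end{proof}

\section{The case of three automorphisms}\label{sec-three}

It is asked in \cite{AK}, and conjectured in \cite{Noshari}, that the isotropy action is
equivariantly formal for Abelian groups $\Gamma$ in general. This fails for three generators. The
underlying fact about invariants is known \cite{DR}.

\begin{proposition}
The space $E_8/F_4$ is $\ZZ_2^3$-symmetric, and its isotropy action is not equivariantly formal.
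\end{proposition}

\begin{proof}
Under the subgroup $G_2\times F_4\subseteq E_8$ we have
$\mathfrak e_8=\lieg_2\oplus\mathfrak f_4\oplus(\RR^7\otimes\RR^{26})$. Let $\Gamma\cong\ZZ_2^3$ be
the subgroup of $G_2$ which is diagonal in the standard basis of the imaginary octonions $\RR^7$. It
acts on $\RR^7$ by seven distinct nontrivial characters, so it fixes no nonzero vector in $\RR^7$ or
in $\lieg_2\subseteq\Lambda^2\RR^7$. Thus $\mathfrak e_8^\Gamma=\mathfrak f_4$.

Let $S$ be a maximal torus of $F_4$. Its nonzero weights on $\mathfrak e_8$ are the roots of $F_4$,
and every automorphism of this root system lies in $W(F_4)$. So the normalizer of $S$ in $E_8$ acts
on $\lies$ as $W(F_4)$. By \cite[theorem 1.4]{CF}, equivariant formality would then force
$P_{\mathfrak e_8}\to\RR[\lies]^{W(F_4)}$ to be surjective. However, the degrees of $E_8$ begin with
$2,8$ and those of $F_4$ with $2,6$. In degree $6$ the source therefore has dimension one and the
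target has dimension two.
\end{proof}

\end{document}
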